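# Sharp Tests of Average Effects in Matched Studies Under Effect Heterogeneity and Hidden Bias

Claude

*Autonomous unpublished manuscript*

## Abstract

Matched observational studies are routinely reported with a sensitivity analysis, but the standard analysis presumes constant treatment effects. Tests that remain valid for the average effect under arbitrary heterogeneity can lose much of their power, and it has not been known how much of this loss is necessary. We answer this question in Rosenbaum's model for pair matching, matching with multiple controls, and full matching. We take the existing worst-case weighted statistic as an anchor, add a finite-dimensional drift, and choose the drift by an empirical worst-case criterion. The resulting studentized test is asymptotically valid without sample splitting, and it has the largest design sensitivity among valid tests based on treated-minus-control differences. For pairs, and in the normal model with unknown set effects, using the individual outcomes cannot improve on it. For bounded outcomes, a spline version is valid in finite samples and attains the sharp limit over all tests. With large normal effects and sets of size $m$, our test multiplies the logarithm of the existing design sensitivity by $\{m/(m-1)\}^2$, which is four for pairs.

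## 1 Introduction

Matching makes treated and control units comparable in their observed covariates, but it offers no protection against unobserved ones. Matched studies therefore commonly include a sensitivity analysis in the model of Rosenbaum (1987, 2002), in which the treatment odds of two matched units may differ by a factor of at most $\Gamma$. Competing tests are compared through their design sensitivity, the largest $\Gamma$ at which a true effect can still be detected in large samples (Rosenbaum 2004). This theory was built for constant effects. See Gastwirth et al. (2000) for multiple controls, and Fogarty (2025) and Frazier et al. (2026) for recent work on the choice of statistic and on multiple outcomes. In applications, effects vary between units and the question of interest concerns their average.

Much less is known about tests of the average effect. Fogarty et al. (2017) treat binary outcomes by integer programming, and Fogarty (2020) gives a valid studentized test for pairs. For larger sets, Fogarty (2023) shows that, within a large class of statistics, validity under heterogeneity forces conservativeness under constant effects. He gives a valid test based on worst-case inverse probability weights, and a less conservative test that needs additional restrictions. The valid test behaves like the paired test run at an inflated parameter, which approaches $\Gamma^2$ as the sets grow. To our knowledge, the best possible test has not been determined for general outcomes, even for pairs.

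Outside matched designs, bounds for Rosenbaum's model are studied by Yadlowsky et al. (2022), and sharp bounds for the marginal sensitivity model are due to Dorn and Guo (2023). These results rely on conditional outcome distributions that can be estimated from the sample. In a matched study, each set has its own potential outcomes and assignment probabilities and is observed only once.

Our construction adapts the approach of Mao, Cui and Yang (2026) to transporting trial evidence, which builds on Kallus and Zhou (2021). They write an unknown target as an anchor plus a drift and confine each reciprocal propensity to an interval. They then fit the drift by a worst-case criterion whose inner optimum lies at the endpoints. Within a matched set, a single interval is too crude because the assignment probabilities must sum to one. We use $m-1$ intervals for a set of size $m$, one for each possible number of favored units, and give each interval its own drift coordinate. We prove that this criterion loses nothing.

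We make three contributions. First, we find the sharp bound on the average effect given the distribution of the treated-minus-control differences. Second, we give a valid test that attains this bound. For continuous outcomes and sets of a common size $m\ge3$, it strictly improves the design sensitivity of the valid test of Fogarty (2023). For pairs it improves on Fogarty (2020) apart from one exceptional case. Third, we determine the limit over all tests, including those that use individual outcomes and covariates, and attain it by a spline sieve.

Several ingredients come from earlier work. The reduction to extreme confounders goes back to Rosenbaum and Krieger (1990). Dorn et al. (2025) and Ji et al. (2023) use the principle that every dual-feasible function gives a valid bound. For pairs, our formula has the tail-mean form found in Rockafellar and Uryasev (2000) and Dorn and Guo (2023).

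Section 2 fixes the model. Section 3 solves the problem when the distribution of the differences is known, and Section 4 develops the tests. Section 5 evaluates the gains in the normal model, and Section 6 concludes. All proofs are in the Supplementary Material that follows.

## 2 Setup

There are $I$ matched sets. Set $i$ has $m_i\in\{2,\dots,M\}$ units, with $M$ fixed, and $N=\sum_i m_i$. Each set contains exactly one treated unit or exactly one control. We call this unit the index unit and write $J_i$ for its label. In a pair, the index unit is the treated one.

The potential outcomes $Y_{ij}(0),Y_{ij}(1)$ are fixed. Let $d_{ij}$ be the treated-minus-control difference in means that would be observed if $J_i=j$. Thus
$$
d_{ij}=Y_{ij}(1)-\frac{\sum_{l\ne j}Y_{il}(0)}{m_i-1}
\qquad\text{or}\qquad
d_{ij}=\frac{\sum_{l\ne j}Y_{il}(1)}{m_i-1}-Y_{ij}(0),
$$
according as the index unit is treated or a control. The observed difference is $D_i=d_{iJ_i}$, and the sample average effect is
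$$
\tau=\frac1N\sum_{i,j}\{Y_{ij}(1)-Y_{ij}(0)\}=\frac1N\sum_{i,j}d_{ij}.
$$
We test $H_0:\tau\le0$. Since effects are unrestricted, every vector $(d_{i1},\dots,d_{im_i})$ can occur.

**Remark 1.** The hypothesis $\tau\le\tau_0$ is tested by subtracting $\tau_0$ from the treated outcomes. Confidence bounds follow by inversion.

Fix $\Gamma>1$, and let $\mathcal P_\Gamma$ be the set of probability vectors with $p_j\le\Gamma p_l$ for all $j,l$.

**Assumption 1 (Rosenbaum's model).** The labels $J_i$ are independent, and their probability vectors $p_i$ belong to $\mathcal P_\Gamma$.

**Assumption 2 (Moments).** For constants $\kappa<\infty$ and $v>0$,
$$
I^{-1}\sum_i\max_j d_{ij}^4\le\kappa,\qquad I^{-1}\sum_i\operatorname{var}(D_i)\ge v .
$$

Fix a level $\alpha\in(0,1/2)$. A sequence of tests is *valid* if, for every $\kappa$ and $v$, its largest rejection probability over populations satisfying $H_0$ and Assumptions 1–2 has limit superior at most $\alpha$.

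To study power, we draw the sets independently from a law $\mu$ on sizes, potential outcomes and probability vectors. We call $\mu$ *admissible* if $p\in\mathcal P_\Gamma$ almost surely and $E\max_jd_j^4<\infty$. We call it *nondegenerate* if $E\operatorname{var}(D\mid\text{set})>0$. Write $t(\mu)=E_\mu\sum_jd_j$. When $p$ is uniform under $\mu$, the *design sensitivity* of a test is the supremum of the $\Gamma$ at which its power tends to one.

## 3 Auxiliary regime: known distribution of the differences

Throughout this section the sets have a common size $m$, and $D$ has a known law $F$ with finite mean.

### 3.1 The sharp bound

Suppose that $k$ units of a set are $\Gamma$ times as likely to be the index unit as the other $m-k$. The reciprocal weights $1/(mp_j)$ then take the two values
$$
a_k=\frac{m+k(\Gamma-1)}{m\Gamma},\qquad b_k=\Gamma a_k,\qquad k=1,\dots,m-1 .
$$
They satisfy $\Gamma^{-1}<a_1<\dots<a_{m-1}<1<b_1<\dots<b_{m-1}<\Gamma$. For a *drift* $\eta\in\mathbb R^{m-1}$, define the worst-case score
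$$
\psi_\eta(y)=\min_{1\le k\le m-1}\ \min_{w\in[a_k,b_k]}\{\eta_k+w(y-\eta_k)\}. \tag{1}
$$
The inner minimum is attained at an endpoint. The score is therefore concave in $\eta$, and it is concave and piecewise linear in $y$ with slopes in $[\Gamma^{-1},\Gamma]$.

**Lemma 1 (Validity of every drift).** For all $\eta\in\mathbb R^{m-1}$, $d\in\mathbb R^m$ and $p\in\mathcal P_\Gamma$,
$$
\sum_jp_j\psi_\eta(d_j)\le\frac1m\sum_jd_j .
$$

Let $L_m(F)$ be the infimum of $E(m^{-1}\sum_jd_j)$ over all laws of $(d,p)$ with $p\in\mathcal P_\Gamma$ and $d_J\sim F$. This is the smallest average effect compatible with $F$. Call a random triple $(D,K,W)$ *balanced* if
$$
D\sim F,\qquad K\in\{1,\dots,m-1\},\qquad W\in\{a_K,b_K\},\qquad E(W\mid K)=1 .
$$

**Theorem 1 (Sharp bound).** The infimum defining $L_m(F)$ is attained, and
$$
L_m(F)=\max_{\eta\in\mathbb R^{m-1}}\int\psi_\eta\,dF=\min_{\text{balanced}}E(WD).
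$$

Theorem 1 reduces a search over all patterns of effects and hidden bias to a concave maximization in $m-1$ variables. In the last expression, $K$ is the number of favored units in a least favorable set.

**Corollary 1.**

(a) For pairs, with $s=1/(1+\Gamma)$,
$$
L_2(F)=\frac1{2s}\int_0^sF^{-1}(u)\,du+\frac1{2(1-s)}\int_s^1F^{-1}(u)\,du .
$$

(b) For every $m$, $\;L_m(F)\ge E(D)-\operatorname{sd}(D)\,(\Gamma-1)/(2\sqrt\Gamma)$.

(c) Unless $F$ is a point mass, $L_m(F)$ is strictly decreasing in $\Gamma$.

### 3.2 Zero drift and the gain from estimating it

At zero drift, $\psi_0(y)=a_1y_+-b_{m-1}y_-$, where $y_\pm=\max(\pm y,0)$. Up to scale, this is the score of the valid test of Fogarty (2023), and for pairs it is the score of Fogarty (2020). We call the corresponding studentized test the *anchor test*. Its score has positive mean exactly when
$$
\frac{E(D_+)}{E(D_-)}>\Gamma_m:=\frac{b_{m-1}}{a_1}=\Gamma\,\frac{1+(m-1)\Gamma}{m-1+\Gamma}. \tag{2}
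$$
Its design sensitivity $\tilde\Gamma_0$ is the value of $\Gamma$ that gives equality in (2).

**Proposition 1 (Strict gain).** Suppose that $P(D=0)=0$, $P(D<0)>0$ and $E(D)>0$. If $m\ge3$, then $L_m(F)>0$ for some $\Gamma>\tilde\Gamma_0$. The same holds for $m=2$ unless $P(D<0)=1/(1+\tilde\Gamma_0)$.

Thus the inflation from $\Gamma$ to $\Gamma_m$ is partly a feature of the anchor statistic and can be reduced without restricting the effects.

## 4 Testing the average effect with an estimated drift

We now allow unequal set sizes and unknown distributions. Let $\eta=(\eta^{(2)},\dots,\eta^{(M)})$ contain one drift for each size. Using the score (1) for the relevant size, put
$$
\Psi_i(\eta)=m_i\,\psi_{\eta^{(m_i)}}(D_i),\qquad S(\eta)=\frac1I\sum_i\Psi_i(\eta).
$$
We estimate the drift by
$$
\hat\eta=\operatorname*{argmax}_\eta\{S(\eta)-\lambda_I\|\eta\|^2\},\qquad \lambda_I\to0,\quad \lambda_I\sqrt I\to\infty ,
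$$
where $\|\cdot\|$ is the Euclidean norm. This is a convex quadratic program, and its solution satisfies $S(\hat\eta)\ge S(0)$.

Let $\bar\Psi_m$ be the average of $\Psi_i(\hat\eta)$ over the sets of size $m$, and let $z_{1-\alpha}$ be the standard normal quantile. The proposed test rejects when
$$
S(\hat\eta)>z_{1-\alpha}\sqrt{\hat V/I},\qquad \hat V=\frac1I\sum_i\{\Psi_i(\hat\eta)-\bar\Psi_{m_i}\}^2. \tag{3}
$$

The same data are used to choose the drift and to test. The next result controls the cost of doing so. Write $\bar S(\eta)=ES(\eta)$, and let $\eta^\circ$ maximize $\bar S(\eta)-\lambda_I\|\eta\|^2$.

**Lemma 2 (Uniform concentration).** Let the pairs $(m_i,D_i)$ be independent, with $E|D_i|<\infty$. There is a random variable $\Delta\ge0$ with $E\Delta\le c(M,\Gamma)I^{-1/2}$ such that $S-\bar S$ is $\Delta$-Lipschitz. Moreover,
$$
\|\hat\eta-\eta^\circ\|\le\frac{\Delta}{\lambda_I},\qquad
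S(\hat\eta)\le\sup_\eta\bar S(\eta)+(S-\bar S)(\eta^\circ)+\frac{\Delta^2}{\lambda_I}. \tag{4}
$$

**Theorem 2 (Validity).** The test (3) is valid.

Theorem 2 does not require continuous outcomes, identically distributed sets or a unique optimal drift. Mao et al. (2026) use a quadratic penalty for numerical stability. Here the penalty also removes the need for sample splitting.

For sets drawn from $\mu_0$, let $\rho_m$ be the probability of size $m$ and $F_m$ the law of $D$ given that size. Define
$$
\Lambda=\sum_m\rho_m\,m\,L_m(F_m).
$$

**Theorem 3 (Optimality).** Let $\mu_0$ be admissible and nondegenerate.

(a) We have $S(\hat\eta)=\Lambda+O_P(\lambda_I)$. If $\Lambda>0$, the power of (3) tends to one.

(b) If $\Lambda<0$, every valid test based on $(m_i,D_i)_{i\le I}$ has limiting power at most $\alpha$.

By Corollary 1(c), $\Lambda$ is strictly decreasing in $\Gamma$. The design sensitivity of (3) is therefore $\tilde\Gamma_*=\sup\{\Gamma:\Lambda>0\}$, and no valid test based on the differences has a larger one.

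### 4.1 Pairs and the normal model

In two standard settings, the individual outcomes cannot improve on the differences. The tests below may depend arbitrarily on all assignments and observed outcomes.

**Proposition 2.**

(a) Suppose that all sets are pairs and that $\mu_0$ is admissible and nondegenerate. Suppose also that $J$ is uniform and independent of the observed pair (treated outcome, control outcome), as holds under random labeling. If $\Lambda<0$, every valid test has limiting power at most $\alpha$.

(b) Suppose that every set has $m$ units, with one treated unit chosen uniformly, and that
$$
Y_{ij}(z)=\beta_i+\theta z+\varepsilon_{ij},\qquad \varepsilon_{ij}\overset{\text{iid}}{\sim}N(0,\sigma^2).
$$
Let $F=N\{\theta,\sigma^2m/(m-1)\}$. If $L_m(F)>0$, the power of (3) tends to one uniformly in the set effects $\beta_i$. If $L_m(F)<0$, every valid test satisfies
$$
\limsup_{I\to\infty}\ \inf_{\beta_1,\dots,\beta_I}\text{power}\le\alpha .
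$$

### 4.2 Nonparametric scores

For other distributions, individual outcomes can carry more information. As an extreme example, take $m=3$ with one treated unit. Suppose that the treated outcome is always zero and that the two observed controls always agree. Then the three control potential outcomes of every compatible set agree, so the average effect is identified even when $F$ is not a point mass.

To cover all tests, let $O_i$ contain everything observed in set $i$: its size, its assignment, its outcomes and a fixed number of covariates. Suppose that all covariates and potential outcomes are known to lie in $[-1,1]$. Then $O_i$ takes values in a finite union $\mathcal O$ of cubes.

A complete description $\xi$ of a set, including $p\in\mathcal P_\Gamma$, ranges over a compact space $\Xi$. Let $O_j(\xi)$ be the observation when $J=j$, and let $Q_\mu$ be the law of $O$ when $\xi\sim\mu$. For $Q=Q_{\mu_0}$ and a continuous score $f$ on $\mathcal O$, define
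$$
\Lambda^*=\min\{t(\mu):Q_\mu=Q\},\qquad
e(f)=\max_{\xi\in\Xi}\sum_j\big[p_jf\{O_j(\xi)\}-d_j(\xi)\big].
$$
Thus $\Lambda^*\ge\Lambda$ is the sharp bound given all the data, and $e(f)$ is the worst-case bias of $f$.

Let $B_1,\dots,B_r$ be the tensor-product linear B-splines on regular grids over the cubes of $\mathcal O$. They are nonnegative and sum to one. Let $\mathcal H=\{\sum_hc_hB_h:\max_h|c_h|\le H\}$, and let $\hat Q$ be the empirical law of the $O_i$. The sieve test rejects when
$$
\hat T:=\max_{f\in\mathcal H}\{\hat Qf-e(f)\}>\frac{H\{\sqrt r+\sqrt{2\log(1/\alpha)}\}}{\sqrt I}. \tag{5}
$$
Between knots, the expression maximized in $e(f)$ is affine in each coordinate of $\xi$. Only knots and vertices of $\mathcal P_\Gamma$ need to be checked, so $\hat T$ is the value of a finite linear program.

**Theorem 4 (Optimality among all tests).**

(a) Under Assumption 1, the test (5) has level at most $\alpha$ for every $I$.

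(b) Let the sets be drawn from a law $\mu_0$ on $\Xi$. Suppose that the mesh tends to zero, $H\to\infty$ and $H\sqrt{r/I}\to0$. Then $\hat T\to\Lambda^*$ in probability. If $\Lambda^*>0$, the power of (5) tends to one.

(c) If $\mu_0$ is nondegenerate and $\Lambda^*<0$, every valid test has limiting power at most $\alpha$.

## 5 Design sensitivities in the normal model

Consider the model of Proposition 2(b), and put $\delta=E(D)/\operatorname{sd}(D)>0$.

**Proposition 3.** For every $m\ge2$, we have $\tilde\Gamma_*\ge(\delta+\sqrt{1+\delta^2})^2$. Furthermore,
$$
\liminf_{\delta\to0}\frac{\log\tilde\Gamma_*}{\log\tilde\Gamma_0}\ge\sqrt{\frac8\pi}\Big(1-\frac1m\Big),
\qquad
\lim_{\delta\to\infty}\frac{\log\tilde\Gamma_*}{\log\tilde\Gamma_0}=\Big(\frac m{m-1}\Big)^2 .
$$

The first limit shows a gain for small effects in large sets, and the second shows a gain for large effects in small sets. Table 1 gives intermediate values. They are numerical evaluations of (2) and Theorem 1, not simulation results.

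| $m$ | Anchor, $\delta=0.5$ | Proposed, $\delta=0.5$ | Anchor, $\delta=1$ | Proposed, $\delta=1$ |
|---|---|---|---|---|
| 2 | 3.5 | 3.7 | 13.0 | 20.9 |
| 3 | 2.6 | 3.2 | 7.7 | 12.2 |
| 10 | 2.0 | $\ge2.6$ | 4.3 | $\ge5.8$ |

*Table 1. Design sensitivities in the normal model. The inequalities in the last row use the lower bound in Proposition 3.*

## 6 Conclusion

We have determined how much hidden bias a test of the average effect can withstand in a matched study when effects are unrestricted. Adding one drift coordinate for each possible number of favored units turns the existing weighted statistic into a sharp one. This is consistent with the impossibility result of Fogarty (2023), since our test need not have exact size under constant effects.

Our optimality statements concern which alternatives can be detected. They do not address local power at the boundary $\Lambda=0$, where the variance estimate in (3) may be conservative. The sieve test grows exponentially in $M$, and we prove no convergence rate for it. Local optimality and sets of unbounded size remain open.

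## Supplementary Material

### S1 Proofs for Section 3

**Proof of Lemma 1.** Put $\bar d=m^{-1}\sum_jd_j$. Every $p\in\mathcal P_\Gamma$ is proportional to some $q\in[1,\Gamma]^m$. The required inequality
$$
\sum_jq_j\{\psi_\eta(d_j)-\bar d\}\le0
$$
is linear in $q$, so it suffices to check the corners of this cube.

Take a corner with exactly $k$ coordinates equal to $\Gamma$, where $1\le k\le m-1$. After normalization, $1/(mp_j)\in\{a_k,b_k\}$ for every $j$. Hence
$$
\sum_jp_j\psi_\eta(d_j)\le\sum_jp_j\Big\{\eta_k+\frac{d_j-\eta_k}{mp_j}\Big\}=\bar d .
$$
The two constant corners are positive multiples of the sum of the $m$ corners with $k=1$, so the inequality holds there as well. ∎

**Proof of Theorem 1.** Let $G(\eta)=\int\psi_\eta\,dF$. Since $p_j\ge1/(m\Gamma)$, every law compatible with $F$ satisfies $E|d_j|\le m\Gamma E|D|<\infty$. Lemma 1 then gives $L_m(F)\ge\sup_\eta G(\eta)$.

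*Step 1: every balanced triple can be realized.* If $P(K=k)>0$, the condition $E(W\mid K=k)=1$ gives
$$
P(W=a_k\mid K=k)=\frac{k}{ma_k},\qquad P(W=b_k\mid K=k)=\frac{m-k}{mb_k}. \tag{S1}
$$
Construct a set by first drawing $k$ from the law of $K$. Give $k$ units the probability $p_j=1/(ma_k)$, and draw their $d_j$ independently from the law of $D$ given $(K,W)=(k,a_k)$. Give the other $m-k$ units the probability $1/(mb_k)$, and draw their $d_j$ from the law of $D$ given $(K,W)=(k,b_k)$.

Then $p\in\mathcal P_\Gamma$. By (S1), the triple $(d_J,k,1/(mp_J))$ has the law of $(D,K,W)$. In particular, $d_J\sim F$ and
$$
E\bar d=E\{d_J/(mp_J)\}=E(WD).
$$
Thus $L_m(F)\le E(WD)$ for every balanced triple.

*Step 2: some balanced triple attains $\max G$.* The function $G$ is continuous. For each $k$ and each $w\in\{a_k,b_k\}$,
$$
G(\eta)\le wE(D)+(1-w)\eta_k .
$$
Since $a_k<1<b_k$, we have $G(\eta)\to-\infty$ as $\|\eta\|\to\infty$. A maximizer $\eta^*$ therefore exists.

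Let $A(y)$ be the set of pairs $(k,w)$, with $w\in\{a_k,b_k\}$, that attain the minimum in (1) at $\eta^*$. With $e_k$ the $k$th unit vector, put
$$
\mathcal C=\sum_{A}F\{y:A(y)=A\}\ \operatorname{conv}\{(1-w)e_k:(k,w)\in A\}.
$$
This finite Minkowski sum is compact and convex. By dominated convergence, the one-sided derivative of $G$ at $\eta^*$ in direction $h$ is
$$
E\min_{(k,w)\in A(D)}(1-w)h_k=\min_{c\in\mathcal C}c^\top h .
$$
It is nonpositive for every $h$, so the separation theorem gives $0\in\mathcal C$.

We can therefore choose $(K,W)\in A(D)$ at random so that $E\{(1-W)e_K\}=0$. This triple is balanced, and
$$
E(WD)=E\{\eta^*_K+W(D-\eta^*_K)\}=G(\eta^*).
$$
Together with Step 1, this proves all the claims. ∎

**Proof of Corollary 1.** (a) For $m=2$, (S1) gives $P(W=b_1)=s$, while $b_1=1/(2s)$ and $a_1=1/\{2(1-s)\}$. The expectation $E(WD)$ is smallest when the larger weight is placed on the smallest values of $D$.

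(b) For a balanced triple,
$$
\operatorname{var}(W\mid K=k)=(1-a_k)(\Gamma a_k-1)\le\frac{(\Gamma-1)^2}{4\Gamma}.
$$
Apply the Cauchy–Schwarz inequality to $E(WD)-E(D)=\operatorname{cov}(W,D)$.

(c) The bound is nonincreasing because $\mathcal P_\Gamma$ grows with $\Gamma$. Suppose that it takes the same value at $\Gamma<\Gamma'$. Let $(d,p)$ attain the bound at $\Gamma$, and let $\psi_\eta$ be an optimal score at $\Gamma'$. Then equality holds almost surely in Lemma 1, applied at $\Gamma'$.

The vector $p$ lies in the relative interior of $\mathcal P_{\Gamma'}$. A linear function that is maximized there is constant, so $\psi_\eta(d_j)=\bar d$ for all $j$. Since $\psi_\eta$ is strictly increasing, all the $d_j$ are equal, and hence $\psi_\eta(D)=D$. But $\psi_\eta(y)<y$ whenever $y\ne\eta_1$. Thus $F$ is a point mass. ∎

**Proof of Proposition 1.** The assumptions give $1<\tilde\Gamma_0<\infty$. Take $\Gamma=\tilde\Gamma_0$, so that $G(0)=0$.

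At $\eta=0$, the unique minimizing pair in (1) is $(1,a_1)$ for $y>0$ and $(m-1,b_{m-1})$ for $y<0$. Hence $G$ is differentiable at zero, with gradient
$$
(1-a_1)P(D>0)\,e_1+(1-b_{m-1})P(D<0)\,e_{m-1}.
$$
For $m\ge3$ this is nonzero. For $m=2$ it vanishes only if $P(D<0)=1/(1+\Gamma)$.

Outside that case, $G(\eta)>0$ for some $\eta$. For this fixed $\eta$, the value $G(\eta)$ is continuous in $\Gamma$, so it stays positive when $\Gamma$ increases slightly. Theorem 1 completes the proof. ∎

### S2 Proofs for Section 4

**Proof of Lemma 2.** For each size $m$, define
$$
\nu_m(B)=\frac1I\sum_i\big[\mathbf 1\{m_i=m,\,D_i\in B\}-P(m_i=m,\,D_i\in B)\big],
$$
and let $\Delta_m$ be the supremum of $|\nu_m(B)|$ over intervals $B$.

By symmetrization (van der Vaart and Wellner 2023, Section 2.3), $E\Delta_m$ is at most twice the corresponding expectation with independent random signs. After the $D_i$ are ordered, a signed sum over an interval is a difference of two partial sums of at most $I$ signs. Doob's $L^2$ inequality bounds the expected largest absolute partial sum by $2\sqrt I$. Hence $E\Delta_m\le8/\sqrt I$.

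Fix two drifts $\eta,\eta'$ for size $m$, and put $\eta_u=\eta'+u(\eta-\eta')$ for $u\in[0,1]$. For each $u$ and $y$, select the minimizing endpoint pair $(k,w)$ in (1) with the smallest $w$, and set
$$
g_u(y)=(1-w)(\eta_k-\eta'_k).
$$
The selected $w$ is the right derivative of the concave function $\psi_{\eta_u}$, and it determines $k$. Therefore $g_u$ is constant on each of at most $2(m-1)$ intervals, and $|g_u|\le\Gamma\|\eta-\eta'\|$.

For fixed $y$, the map $u\mapsto\psi_{\eta_u}(y)$ is piecewise linear, with derivative $g_u(y)$ wherever it is differentiable. By Fubini's theorem,
$$
\Big|\int(\psi_\eta-\psi_{\eta'})\,d\nu_m\Big|
\le\int_0^1\Big|\int g_u\,d\nu_m\Big|\,du
\le2(m-1)\Gamma\Delta_m\|\eta-\eta'\| .
$$
The Lipschitz claim follows with $\Delta=2\Gamma\sum_mm(m-1)\Delta_m$.

Strong concavity of $\bar S(\eta)-\lambda_I\|\eta\|^2$ and the definition of $\hat\eta$ give
$$
\lambda_I\|\hat\eta-\eta^\circ\|^2\le(S-\bar S)(\hat\eta)-(S-\bar S)(\eta^\circ)\le\Delta\|\hat\eta-\eta^\circ\| .
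$$
Both inequalities in (4) follow. ∎

**Proof of Theorem 2.** It suffices to consider an arbitrary sequence of populations satisfying $H_0$ and Assumptions 1–2 with fixed $\kappa$ and $v$. Lemma 1 gives $\bar S(\eta)\le N\tau/I\le0$ for every $\eta$. Since $\lambda_I\sqrt I\to\infty$, (4) yields
$$
\|\hat\eta-\eta^\circ\|=o_P(1),\qquad \sqrt I\,S(\hat\eta)\le\sqrt I\,(S-\bar S)(\eta^\circ)+o_P(1). \tag{S2}
$$

Let $U_i$ be $\Psi_i(\eta^\circ)$ minus its value at $D_i=0$. The subtracted constant depends only on $m_i$. The slope bounds on the score give
$$
|U_i|\le M\Gamma|D_i|,\qquad \operatorname{var}(U_i)\ge\Gamma^{-2}\operatorname{var}(D_i).
$$
The second inequality follows by writing a variance as half the mean squared difference of two independent copies.

Thus $\sigma_I^2=I^{-1}\sum_i\operatorname{var}(U_i)\ge v/\Gamma^2$ and $I^{-1}\sum_iEU_i^4\le(M\Gamma)^4\kappa$. Lyapunov's theorem gives
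$$
\sqrt I\,(S-\bar S)(\eta^\circ)/\sigma_I\ \Rightarrow\ N(0,1). \tag{S3}
$$

Let $V^\circ$ be the variance estimate in (3) computed at $\eta^\circ$. With $I_m$ the number of sets of size $m$,
$$
V^\circ=\frac1I\sum_iU_i^2-\sum_{m:I_m>0}Z_m^2,\qquad Z_m=\frac1{\sqrt{II_m}}\sum_{i:m_i=m}U_i .
$$
By Chebyshev's inequality, the first term is $I^{-1}\sum_iEU_i^2+o_P(1)$. By the Cauchy–Schwarz inequality,
$$
\operatorname{var}(Z_m)\le\frac{(\sum_iEU_i^4)^{1/2}}{I\sqrt{I_m}}=O(I^{-1/2}),
\qquad
(EZ_m)^2\le\frac1I\sum_{i:m_i=m}(EU_i)^2=O(1).
$$
It follows that $V^\circ\ge\sigma_I^2-o_P(1)$.

Centering within sizes is an orthogonal projection, and each $\Psi_i$ is $M\Gamma$-Lipschitz in $\eta$. Consequently,
$$
\hat V^{1/2}\ge(V^\circ)^{1/2}-M\Gamma\|\hat\eta-\eta^\circ\|\ge\sigma_I-o_P(1).
$$
Combining this with (S2), (S3) and $z_{1-\alpha}>0$ bounds the limiting rejection probability by $\alpha$. ∎

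The lower bounds use the following lemma.

**Lemma 3.** Let $\mu_0$ be admissible and nondegenerate, and let $\mu_1$ be admissible with $t(\mu_1)<0$. If both induce the same law of the data used by a valid test, its limiting power under $\mu_0$ is at most $\alpha$.

*Proof.* For small $\epsilon>0$, the law $\mu=(1-\epsilon)\mu_1+\epsilon\mu_0$ is admissible and nondegenerate, has $t(\mu)<0$, and induces the same law of the data. By the law of large numbers, with probability tending to one, a population drawn from $\mu$ satisfies $H_0$ and Assumption 2 with fixed constants. Conditionally on any such population, the rejection probability is at most $\alpha+o(1)$, uniformly. Averaging proves the claim. ∎

**Proof of Theorem 3.** (a) Now $\bar S$ does not depend on $I$. By Theorem 1, it has a maximizer $\eta^*$ with $\bar S(\eta^*)=\Lambda$. Therefore
$$
S(\hat\eta)\ge S(\eta^*)-\lambda_I\|\eta^*\|^2=\Lambda-O_P(\lambda_I).
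$$
The definition of $\eta^\circ$ gives $\|\eta^\circ\|\le\|\eta^*\|$, so $(S-\bar S)(\eta^\circ)=O_P(I^{-1/2})$. Then (4) gives $S(\hat\eta)\le\Lambda+O_P(\lambda_I)$. Finally, $\hat V\le M^2\Gamma^2I^{-1}\sum_iD_i^2=O_P(1)$, which proves the statement about power.

(b) Draw the size $m$ with probability $\rho_m$, and then draw $(d,p)$ from a law attaining $L_m(F_m)$. Realize it as a set with one treated unit, taking $Y_j(0)=0$ and $Y_j(1)=d_j$. The resulting law $\mu_1$ reproduces the law of $(m,D)$ and has $t(\mu_1)=\Lambda<0$. It is admissible because $E\sum_jd_j^4\le M\Gamma E D^4<\infty$. Apply Lemma 3. ∎

**Proof of Proposition 2.** Randomly permuting the coordinates of $(d,p)$ preserves $E\bar d$ and the law of $d_J$. It also makes $J$ uniform and independent of $d_J$.

(a) Take a randomly permuted law of $(d,p)$ attaining $L_2(F_2)$. For $j=1,2$, draw $(Y_j(1),Y_{3-j}(0))$ from the conditional law under $\mu_0$ of the observed outcome pair given $D=d_j$. The two draws specify different potential outcomes, so together they define a set. Its observed law is that of $\mu_0$, and its value of $t$ is $\Lambda<0$. Apply Lemma 3.

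(b) The $D_i$ are independent with law $F$ whatever the $\beta_i$, so the first claim follows from Theorem 3(a).

Suppose that $L_m(F)<0$. Mix a law attaining $L_m(F)$ with a small fraction of the law under which $p$ is uniform and the $d_j$ are independent draws from $F$. Permute the coordinates at random. This gives a nondegenerate law of $(d,p)$ with $E\bar d<0$.

Independently draw $\beta\sim N(0,s^2)$ and $\varepsilon_j\sim N(0,\sigma^2)$, and define a null model by
$$
Y_j(0)=\beta+\varepsilon_j,\qquad Y_j(1)=d_j+\frac1{m-1}\sum_{l\ne j}Y_l(0).
$$
Compare it with the normal model in the proposition, also with independent set effects drawn from $N(0,s^2)$.

The data in one set are equivalent to $(J,D,C,\bar B)$, where $\bar B$ is the control mean and $C$ is the vector of centered control outcomes. In both models, $J$, $D$ and $C$ are independent and have the same marginal laws. For the normal model, this uses the independence of a normal sample mean and its residuals.

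In both models, $(J,D,C)$ does not involve $\beta$. Given all the underlying variables except $\beta$, we have $\bar B\sim N(\bar\varepsilon,s^2)$, where $\bar\varepsilon$ is the mean control error. This law is within $|\bar\varepsilon|/s$ of $N(0,s^2)$ in total variation. The two laws of all $I$ sets are therefore within $2I\sigma/s$ of each other. Take $s=I^2$.

Both $H_0$ and Assumption 2 involve only $(d,p)$. As in Lemma 3, a valid test rejects with probability at most $\alpha+o(1)$ under the null model. Its power in the normal model, averaged over the set effects, is thus at most $\alpha+o(1)$. The same bound holds for the infimum over set effects. ∎

**Proof of Theorem 4.** (a) Fix a population in $H_0$, and put $\bar Q=E\hat Q$. The definition of $e(f)$ gives $\bar Qf-e(f)\le N\tau/I\le0$ for every $f$. Hence
$$
\hat T\le HR,\qquad R=\sum_{h=1}^r|(\hat Q-\bar Q)B_h| .
$$
Since $0\le B_h\le1$ and $\sum_hB_h=1$,
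$$
ER\le\sum_h(\bar QB_h/I)^{1/2}\le\sqrt{r/I}.
$$
Changing one observation changes $R$ by at most $2/I$. The bounded differences inequality (McDiarmid 1989) therefore gives $P(R>ER+x)\le e^{-Ix^2/2}$. Take $x=\{2\log(1/\alpha)/I\}^{1/2}$.

(b) The probability measures on $\Xi$ form a weakly compact convex set. The function
$$
(\mu,f)\mapsto t(\mu)+Qf-Q_\mu f
$$
is affine and continuous in each argument, where continuous scores $f$ carry the supremum norm. These are sufficient conditions for the minimax theorem of Sion (1958), so the minimum over $\mu$ and the supremum over $f$ may be exchanged.

The supremum over $f$ equals $t(\mu)$ if $Q_\mu=Q$ and is infinite otherwise. The minimum over $\mu$ equals $Qf-e(f)$. Thus
$$
\Lambda^*=\sup_f\{Qf-e(f)\}. \tag{S4}
$$
With $\bar Q=Q$ in the definition of $R$, (S4) gives $\hat T\le\Lambda^*+HR=\Lambda^*+o_P(1)$.

Conversely, fix a continuous $f$. Its spline interpolant $f_I$ converges uniformly to $f$ and belongs to $\mathcal H$ once $H\ge\|f\|_\infty$. Also $|e(f_I)-e(f)|\le\|f_I-f\|_\infty$. Therefore
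$$
\hat T\ge\hat Qf_I-e(f_I)=Qf-e(f)+o_P(1).
$$
By (S4), $\hat T\to\Lambda^*$ in probability. The threshold in (5) tends to zero, which gives the statement about power.

(c) Apply Lemma 3 to a law $\mu_1$ attaining $\Lambda^*$. ∎

### S3 Proof of Proposition 3

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $s_m(\Gamma)=-L_m\{N(0,1)\}$. By Theorem 1, $L_m\{N(\delta,1)\}=\delta-s_m(\Gamma)$, so
$$
\tilde\Gamma_*=\sup\{\Gamma:s_m(\Gamma)<\delta\}.
$$
Corollary 1(b) gives $s_m(\Gamma)\le\sinh(\tfrac12\log\Gamma)$. This proves $\tilde\Gamma_*\ge(\delta+\sqrt{1+\delta^2})^2$.

By (2), $\tilde\Gamma_0$ solves
$$
\Gamma_m=\mathcal R(\delta):=1+\frac{\delta}{\phi(\delta)-\delta\Phi(-\delta)} .
$$

*Small effects.* As $\delta\to0$, we have $\log\mathcal R(\delta)\sim\delta\sqrt{2\pi}$. As $\Gamma\to1$, we have $\log\Gamma_m\sim2(1-1/m)\log\Gamma$. Hence
$$
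\log\tilde\Gamma_0\sim\frac{\delta\sqrt{2\pi}}{2(1-1/m)} .
$$
Since $\log\tilde\Gamma_*\ge2\delta\{1+o(1)\}$, the first limit follows.

*Large effects.* As $\delta\to\infty$, we have $\log\mathcal R(\delta)\sim\delta^2/2$. Since $\Gamma\le\Gamma_m\le(m-1)\Gamma$, it follows that $\log\tilde\Gamma_0\sim\delta^2/2$. It remains to prove that
$$
s_m(\Gamma)\sim(1-1/m)\sqrt{2\log\Gamma}\qquad(\Gamma\to\infty). \tag{S5}
$$

Let $(Z,K,W)$ be balanced, with $Z\sim N(0,1)$. By (S1), $E(W\mathbf 1\{W>1\})\le1-1/m$. With $c=\sqrt{2\log\Gamma}$,
$$
-E(WZ)\le(1-1/m)c+\Gamma E(-Z-c)_++E(Z_-)\le(1-1/m)c+1 ,
$$
where the last step uses $E(-Z-c)_+\le\phi(c)$.

For the reverse bound, take $K=1$, with $W=b_1$ on $\{Z<q\}$ and $W=a_1$ elsewhere, where $\Phi(q)=(m-1)/(m-1+\Gamma)$. This triple is balanced, and
$$
-E(WZ)=(b_1-a_1)\phi(q)=\Big(1-\frac1m\Big)\Big(1-\frac1\Gamma\Big)\frac{\phi(q)}{\Phi(q)} .
$$
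Mills' ratio gives $\phi(q)/\Phi(q)\sim|q|\sim\sqrt{2\log\Gamma}$. This proves (S5), and hence $\log\tilde\Gamma_*\sim\{m/(m-1)\}^2\delta^2/2$. ∎
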